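\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathcal{GL}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Lipd}{\mathfrak{Lip}_{\delta}(\mathcal{B})}

\title{On Pseudo-Hyperbolicity, Stability, and Shadowing:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Messaoudi, Neto, Saavedra, and Tsokanos showed that a pseudo-hyperbolic operator on a Banach space is topologically stable and strongly Lipschitz structurally stable, and that the latter property forces shadowing. This note gives a short, self-contained proof of their theorem.

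Both stability statements come from one change of variables on the space of all sequences. Shadowing comes from one finite sum of bump functions and a moving average. The only theorem of analysis invoked is the contraction principle, so the proof covers real as well as complex spaces.
\end{abstract}

\section{Introduction}

The theorem of Hartman \cite{Hartman}, in the Banach space form due to Palis \cite{Palis} and Pugh \cite{Pugh}, says that an invertible hyperbolic operator is conjugate to each of its small bounded Lipschitz perturbations. In infinite dimensions a weaker hypothesis suffices. Generalized hyperbolic operators have the shadowing property \cite{BCDMP}, are strongly Lipschitz structurally stable \cite{BM}, and are topologically stable \cite{LM,BCDFP}. In the opposite direction, shadowing was derived from topological stability in \cite{LM,BCDFP}, and Bayart \cite{Bayart} derived it from strong Lipschitz structural stability for weighted shifts.

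Messaoudi, Neto, Saavedra, and Tsokanos \cite{MNST} recently went further in both directions. They call an invertible operator $T$ on a Banach space $\B$ \emph{pseudo-hyperbolic} when
\begin{equation}\label{Eq_PH}
\|T^nP\|\le C\beta^n
\quad\text{and}\quad
\|T^{-n}(I-P)\|\le C\beta^n
\qquad(n\ge0)
\end{equation}
for some bounded operator $P$, some $C>0$, and some $\beta\in(0,1)$. The operator $P$ need not be a projection. Their main theorem \cite[Theorem~3.1]{MNST}, restated below as Theorem~\ref{Thm_Main}, has two parts.

The first part derives both kinds of stability from \eqref{Eq_PH}. For structural stability, the arguments of \cite{BM,MNST} solve two functional equations, which give a semiconjugacy in each direction, and then require a further step to show that these maps are mutually inverse. Here a single map is defined on the space of \emph{all} sequences in $\B$. It sends a sequence to an orbit of $T$ exactly when that sequence is an orbit of the perturbation, and it is invertible because it differs from the identity by a contraction. No second semiconjugacy has to be constructed and compared with the first.

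The second part derives shadowing from strong Lipschitz structural stability. The proof in \cite{MNST} combines estimates for approximate eigenvectors of $T^*$ with the spectral characterization of shadowing due to Dragi\v{c}evi\'c and Pituk \cite{DP1}. The proof below uses neither spectra nor duality. The work closest to it is that of Morales and Villavicencio \cite[Lemma~3]{MV}, who show that persistent operators have the shadowing property. Their hypothesis is different, but their argument can be adapted to the present one. It has three steps:
\begin{enumerate}
\item[(a)] operators of finite order are excluded by a renorming and a radial perturbation;
\item[(b)] finite pseudo-orbits are shadowed by means of bump functions placed along a widely spaced orbit;
\item[(c)] a theorem of Bernardes and Peris \cite[Theorem~1]{BP} is applied to pass to infinite pseudo-orbits.
\end{enumerate}
The construction in (b) is kept here, with a small change. Step (a) turns out to follow from it at once, and the inductive construction behind (c) is replaced by an explicit average.

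Section~\ref{Sec_Prelim} fixes the terminology, and Section~\ref{Sec_Main} contains the statements. The two parts of the theorem are proved in Sections~\ref{Sec_One} and~\ref{Sec_Two}. No result from the papers cited above is used in the proofs.

\section{Preliminaries}\label{Sec_Prelim}

In what follows, $\B\neq\{0\}$ is a real or complex Banach space, and $\GL(\B)$ is the group of invertible bounded operators on $\B$. For a map or a sequence with values in $\B$, the symbol $\|\cdot\|_\infty$ stands for the supremum of the norms of its values, which may be infinite. The set $\Lipd$ consists of the maps $\phi:\B\to\B$ with $\|\phi\|_\infty\le\delta$ and Lipschitz constant at most $\delta$.

\begin{definition}[Shadowing]
Let $T\in\GL(\B)$. A sequence $(x_n)$ indexed by an interval of integers is a \emph{$d$-pseudo-orbit} if $\|x_{n+1}-Tx_n\|\le d$ for all consecutive indices. It is \emph{$\e$-shadowed} if some $p\in\B$ satisfies $\|x_n-T^np\|\le\e$ at every index. The operator $T$ has the \emph{shadowing property} if to each $\e>0$ there corresponds $d>0$ such that all $d$-pseudo-orbits indexed by $\Z$ are $\e$-shadowed.
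\end{definition}

\begin{definition}[Stability]
Let $T\in\GL(\B)$. For maps $g,H:\B\to\B$, consider the conditions
\begin{equation}\label{Eq_Conj}
H\circ g=T\circ H
\qquad\text{and}\qquad
\|H-I\|_\infty\le\e.
\end{equation}
The operator $T$ is \emph{topologically stable} if to each $\e>0$ there corresponds $\delta>0$ such that \eqref{Eq_Conj} has a continuous solution $H$ whenever $g$ is a homeomorphism with $\|g-T\|_\infty\le\delta$. It is \emph{strongly Lipschitz structurally stable} if to each $\e>0$ there corresponds $\delta>0$ such that some homeomorphism $H$ solves \eqref{Eq_Conj} whenever $g-T\in\Lipd$.
\end{definition}

The direction of the conjugacy in the last definition is immaterial, since $\|H^{-1}-I\|_\infty=\|H-I\|_\infty$.

The space $\B^\Z$ of all sequences $\bx=(x_n)_{n\in\Z}$ carries the product topology and the shift $(S\bx)_n=x_{n+1}$. For a homeomorphism $g$ of $\B$, let
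\[
\Orb_g=\{\bx\in\B^\Z:\ x_{n+1}=g(x_n)\text{ for all }n\in\Z\}
\]
be its set of orbits. The evaluation $\pi_g:\Orb_g\to\B$, $\pi_g(\bx)=x_0$, is a homeomorphism with inverse $p\mapsto(g^n(p))_{n\in\Z}$, and $\pi_g\circ S=g\circ\pi_g$.

\section{Main results}\label{Sec_Main}

The following theorem is stated in \cite{MNST} for complex spaces.

\begin{theorem}[{\cite[Theorem~3.1]{MNST}}]\label{Thm_Main}
Let $\B$ be a real or complex Banach space.
\begin{enumerate}
\item[\rm(1)] Every pseudo-hyperbolic $T\in\GL(\B)$ is both topologically stable and strongly Lipschitz structurally stable.
\item[\rm(2)] Every strongly Lipschitz structurally stable $T\in\GL(\B)$ has the shadowing property.
\end{enumerate}
\end{theorem}

Part~(2) relies on the next proposition, which shows that shadowing can be tested on pseudo-orbits of one finite length. It is a quantitative form of the equivalence between finite shadowing and shadowing \cite[Theorem~1]{BP}.

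\begin{proposition}\label{Prop_Average}
Let $T\in\GL(\B)$, let $\e,d>0$, and let $N\ge4\e/d$ be an integer. If every $d$-pseudo-orbit $x_0,\dots,x_N$ is $\e$-shadowed, then every $d$-pseudo-orbit indexed by $\Z$ is $2\e$-shadowed.
\end{proposition}

\begin{remark}
The proof of Part~(2) is quantitative as well. If $\delta$ corresponds to $\e$ in the definition of strong Lipschitz structural stability, then every $\delta/2$-pseudo-orbit is $2\e$-shadowed.
\end{remark}

\section{Proof of Theorem \ref{Thm_Main} (1)}\label{Sec_One}

\begin{remark}
The series \eqref{Eq_F} below is the classical Lyapunov--Perron sum. Evaluated along orbits, it gives the semiconjugacy used in \cite{MNST}, so the proof of topological stability is the known one; see \cite{DP2} for an extension to all operators with the shadowing property. Contractions on sequence spaces are also a standard tool in shadowing and linearization; see, for example, \cite{BD}. The simplification comes from regarding $I-F$ as a change of variables on all of $\B^\Z$. This is the usual device for straightening an equation whose linear part has a right inverse, known in deformation theory as the Kuranishi map.
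\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm_Main} {\rm(1)}]
Let $P$ satisfy \eqref{Eq_PH}. Put $G_k=T^kP$ for $k\ge0$ and $G_k=-T^k(I-P)$ for $k<0$. Then $K:=\sum_{k\in\Z}\|G_k\|$ is finite, and $G_k-TG_{k-1}$ equals $I$ for $k=0$ and vanishes otherwise.

Let $g=T+\phi$ be a homeomorphism of $\B$ with $\|\phi\|_\infty\le\delta$. Define $F,\Phi:\B^\Z\to\B^\Z$ by
\begin{equation}\label{Eq_F}
F(\bx)_n=\sum_{k\in\Z}G_k\,\phi(x_{n-1-k}),
\qquad
\Phi(\bx)=\bx-F(\bx).
\end{equation}
The series converges uniformly in $\bx$. Hence $F$ and $\Phi$ are continuous, they commute with $S$, and $\|F(\bx)\|_\infty\le K\delta$. Moreover,
\[
F(\bx)_{n+1}-TF(\bx)_n=\sum_{k\in\Z}(G_k-TG_{k-1})\,\phi(x_{n-k})=\phi(x_n),
\]
so that $\Phi(\bx)_{n+1}-T\Phi(\bx)_n=x_{n+1}-g(x_n)$. In particular,
\begin{equation}\label{Eq_Key}
\bx\in\Orb_g\quad\Longleftrightarrow\quad\Phi(\bx)\in\Orb_T .
\end{equation}

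\paragraph{Topological stability.}
By \eqref{Eq_Key}, the formula
\[
H=\pi_T\circ\Phi\circ\pi_g^{-1}
\]
defines a continuous map of $\B$ into itself, and $\|H-I\|_\infty\le K\delta$. Since $\Phi$ commutes with $S$, one has $H\circ g=T\circ H$. Thus \eqref{Eq_Conj} holds as soon as $K\delta\le\e$.

\paragraph{Strong Lipschitz structural stability.}
Choose $\delta>0$ with $K\delta\le\min\{\e,1/2\}$ and $\delta\|T^{-1}\|<1$, and let $\phi\in\Lipd$. Then $g=T+\phi$ is a homeomorphism. Indeed, $g(p)=q$ is the fixed point equation of the contraction $p\mapsto T^{-1}(q-\phi(p))$, and $\|g(p)-g(p')\|\ge(\|T^{-1}\|^{-1}-\delta)\|p-p'\|$. The map $H$ above therefore solves \eqref{Eq_Conj}. By \eqref{Eq_Key}, it is a homeomorphism provided that $\Phi$ is a homeomorphism of $\B^\Z$.

Given $\by\in\B^\Z$, the equation $\Phi(\by+\bu)=\by$ reads
\[
\bu=F(\by+\bu).
\]
Every solution is bounded by $K\delta$, and the right-hand side is a contraction of $\ell^\infty(\Z,\B)$ in the variable $\bu$, with constant $K\delta\le1/2$. So there is exactly one solution $\bu(\by)$, and $\Phi$ is bijective. The iterates $\bu^0(\by)=0$, $\bu^{j+1}(\by)=F(\by+\bu^j(\by))$ are continuous maps of $\B^\Z$ into itself, and $\|\bu^j(\by)-\bu(\by)\|_\infty\le2^{-j}$ for all $\by$. Each coordinate of $\Phi^{-1}(\by)=\by+\bu(\by)$ is thus a uniform limit of continuous functions, so $\Phi^{-1}$ is continuous.
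\end{proof}

\section{Proofs of Proposition \ref{Prop_Average} and Theorem \ref{Thm_Main} (2)}\label{Sec_Two}

The proposition is proved first, by the familiar scheme of halving the error and iterating. In \cite{BP} the orbits that shadow the finite pieces are chosen one after another. Here they are chosen independently and then averaged.

\begin{proof}[Proof of Proposition \ref{Prop_Average}]
Let $\bx\in\B^\Z$ be a $d$-pseudo-orbit. For each $j\in\Z$, the hypothesis and the invertibility of $T$ give $q_j\in\B$ such that $\|x_n-T^nq_j\|\le\e$ for $j\le n\le j+N$. Set
\[
x'_n=\frac1N\sum_{j=n-N+1}^{n}T^nq_j .
\]
Then $\|\bx'-\bx\|_\infty\le\e$ and
\[
x'_{n+1}-Tx'_n=\frac1N\bigl(T^{n+1}q_{n+1}-T^{n+1}q_{n+1-N}\bigr).
\]
Both vectors in the parentheses lie within $\e$ of $x_{n+1}$. As $2\e/N\le d/2$, the sequence $\bx'$ is a $d/2$-pseudo-orbit.

By scaling, every $2^{-k}d$-pseudo-orbit lies within $2^{-k}\e$ of a $2^{-k-1}d$-pseudo-orbit. Start from $\bx$ and apply this for $k=0,1,2,\dots$. The resulting sequences converge in each coordinate, and their limit is an orbit of $T$ within $\sum_{k\ge0}2^{-k}\e=2\e$ of $\bx$.
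\end{proof}

The idea of turning a finite pseudo-orbit into an orbit of a nearby map goes back to Walters \cite{Walters}. To keep the Lipschitz constant small, the points are first moved apart by adding a large orbit of $T$, which leaves the errors unchanged. The choice of this orbit and the use of bump functions are as in \cite[Lemma~3]{MV}, where the bumps are centered on the orbit itself.

\begin{lemma}\label{Lem_Bump}
Let $T\in\GL(\B)$ and $N\ge1$ be such that $T^k\ne I$ for $0<k<N$. For every $\delta/2$-pseudo-orbit $x_0,\dots,x_N$ there exist $z\in\B$ and $\phi\in\Lipd$ such that the points $p_n=x_n+T^nz$ satisfy $(T+\phi)(p_n)=p_{n+1}$ for $0\le n<N$.
\end{lemma}

\begin{proof}
A real or complex vector space is not a finite union of proper subspaces, so some $v$ lies outside $\ker(T^k-I)$ for all $0<k<N$. The vectors $v,Tv,\dots,T^{N-1}v$ are then distinct. If $z$ is a large enough multiple of $v$, the points $p_0,\dots,p_{N-1}$ are at mutual distance at least $2$. Define
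\[
\phi(p)=\sum_{n=0}^{N-1}\max\{0,\,1-\|p-p_n\|\}\,(x_{n+1}-Tx_n).
\]
Each summand has supremum norm and Lipschitz constant at most $\delta/2$, and at each point at most one summand is nonzero. At most two summands thus contribute to a difference $\phi(p)-\phi(p')$, and so $\phi\in\Lipd$. Finally, $\phi(p_n)=x_{n+1}-Tx_n=p_{n+1}-Tp_n$ for $0\le n<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main} {\rm(2)}]
Fix $\e>0$, and let $\delta$ correspond to $\e$ in the definition of strong Lipschitz structural stability.

Suppose that $T^N=I$, with $N\ge1$ minimal. Applied to $0,\dots,0,w$ with $\|w\|=\delta/2$, Lemma~\ref{Lem_Bump} gives $(T+\phi)^N(z)=z+w\neq z$, which is impossible because $T+\phi$ is conjugate to $T$. Hence the lemma applies for every $N$.

Now let $x_0,\dots,x_N$ be any finite $\delta/2$-pseudo-orbit. Take $z$, $\phi$, and $p_n$ from the lemma, and let $H$ solve \eqref{Eq_Conj} for $g=T+\phi$. Then $H(p_n)=T^nH(p_0)$, and therefore
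\[
\bigl\|x_n-T^n\bigl(H(p_0)-z\bigr)\bigr\|=\|p_n-H(p_n)\|\le\e
\qquad(0\le n\le N).
\]
By Proposition~\ref{Prop_Average}, every $\delta/2$-pseudo-orbit indexed by $\Z$ is $2\e$-shadowed. Since $\e$ was arbitrary, $T$ has the shadowing property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
L. Backes and D. Dragi\v{c}evi\'c,
\emph{Shadowing for infinite dimensional dynamics and exponential trichotomies},
arXiv:1905.08251.

\bibitem{Bayart}
F. Bayart,
\emph{Two problems on weighted shifts in linear dynamics},
arXiv:2101.02989.

\bibitem{BCDFP}
N. C. Bernardes Jr., B. M. Caraballo, U. B. Darji, V. V. F\'avaro, and A. Peris,
\emph{Generalized hyperbolicity, stability and expansivity for operators on locally convex spaces},
arXiv:2403.02843.

\bibitem{BCDMP}
N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi, and E. R. Pujals,
\emph{Expansivity and shadowing in linear dynamics},
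J. Math. Anal. Appl. \textbf{461} (2018), 796--816.

\bibitem{BM}
N. C. Bernardes Jr. and A. Messaoudi,
\emph{A generalized Grobman--Hartman theorem},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4351--4360.

\bibitem{BP}
N. C. Bernardes Jr. and A. Peris,
\emph{On shadowing and chain recurrence in linear dynamics},
Adv. Math. \textbf{441} (2024), Paper No. 109539.

\bibitem{DP1}
D. Dragi\v{c}evi\'c and M. Pituk,
\emph{Duality between shadowing and uniform expansivity in linear dynamics},
Trans. Amer. Math. Soc., to appear.

\bibitem{DP2}
D. Dragi\v{c}evi\'c and M. Pituk,
\emph{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics},
arXiv:2610.08426.

\bibitem{Hartman}
P. Hartman,
\emph{A lemma in the theory of structural stability of differential equations},
Proc. Amer. Math. Soc. \textbf{11} (1960), 610--620.

\bibitem{LM}
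K. Lee and C. A. Morales,
\emph{Topological stability, L-shadowing and generalized hyperbolicity},
Tunis. J. Math. \textbf{6} (2024), 549--570.

\bibitem{MNST}
A. Messaoudi, J. T. Neto, M. Saavedra, and I. Tsokanos,
\emph{On generalized hyperbolicity, stability, and shadowing for linear operators},
arXiv:2608.17021.

\bibitem{MV}
C. A. Morales and H. Villavicencio,
\emph{Persistence and shadowing for linear operators},
arXiv:2612.23589.

\bibitem{Palis}
J. Palis,
\emph{On the local structure of hyperbolic points in Banach spaces},
An. Acad. Brasil. Ci. \textbf{40} (1968), 263--266.

\bibitem{Pugh}
C. C. Pugh,
\emph{On a theorem of P. Hartman},
Amer. J. Math. \textbf{91} (1969), 363--367.

\bibitem{Walters}
P. Walters,
\emph{On the pseudo orbit tracing property and its relationship to stability},
in: The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. \textbf{668}, Springer, 1978, 231--244.

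\end{thebibliography}

\end{document}
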